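# Jordan–Wigner form of free fermions in disguise on square-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a spin Hamiltonian with $n$ terms whose frustration graph is connected, claw-free, square-free and has a simplicial clique is conjugate to a Jordan–Wigner Hamiltonian by $O(n^2)$ Pauli rotations. It follows that such Hamiltonians can be fast-forwarded and that their ground energy problem is in NP. If squares are allowed, this problem is QMA-complete.

## 1. Introduction

The frustration graph of a real linear combination $H$ of Pauli strings has the strings as vertices and the anticommuting pairs as edges. If it is a line graph, a Jordan–Wigner transformation writes $H$ as a quadratic form in Majorana operators coupled to static $\mathbb Z_2$ fluxes [CF]. The fluxes are commuting Pauli strings. In each flux sector $H$ is diagonalized by a short quantum circuit, as in [VCL].

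Outside line graphs much less is known. Fendley found a chain with a free spectrum and no termwise Jordan–Wigner transformation [F]. Elman, Chapman and Flammia extended his solution to graphs without claws and even holes [ECF]. Chapman, Elman and Mann treated all connected claw-free graphs with a simplicial clique [CEM]. In their solution the fluxes are replaced by generalized cycle symmetries, which may be sums of exponentially many noncommuting Pauli strings. The single-particle energies are expressed through the eigenvalues of these symmetries, and these eigenvalues are left undetermined.

Pozsgay asked for which frustration graphs $H$ can be diagonalized by an explicit circuit, and at what cost [P]. He answered this for Fendley's open chain, which he brought to Jordan–Wigner form with a quadratic number of rotations. He also announced a companion paper on graphs without claws and even holes, and we claim no priority for that subclass.

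Here we allow even holes of every length except four. Our main result, Theorem 4.5, applies to every connected claw-free graph on $n$ vertices that has a simplicial clique and no induced $4$-cycle. For all couplings it conjugates $H$ exactly to a Jordan–Wigner Hamiltonian, using $O(n^2)$ Pauli rotations and no ancillas. The sectors of $H$ are therefore labelled by ordinary $\mathbb Z_2$ fluxes. By [CSSS] the theorem covers all connected graphs of [ECF]. It also covers networks of Fendley chains in any dimension.

The proof cuts the graph into pieces with at most two boundary operators, in the spirit of the strip decomposition of Chudnovsky and Seymour [CS]. The main difficulty is to transform a piece while fixing both boundary operators. Sweeps similar to those of [P] fix only one. We compute the image of the other in terms of auxiliary fermions, diagonalize these fermions, and then run the sweeps backwards with new angles. For the open chain, auxiliary fermions appear in [F, VP, P].

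In the last section we deduce that these Hamiltonians can be fast-forwarded and that their ground energy problem lies in NP (Corollary 5.2). For the full class of [CEM] this problem is QMA-complete (Theorem 5.3). Hence the assumption on $4$-cycles cannot be dropped unless QMA $=$ QCMA.

## 2. Notations and preliminary results

We write $u\sim v$ for adjacency, and $N(v)$, $N[v]$ for the open and closed neighborhoods. A *square* is an induced $4$-cycle, and a *claw* $(a;b,c,d)$ is an induced $K_{1,3}$ with center $a$. Distinct vertices $u,v$ are *twins* if $N[u]=N[v]$. A vertex $v$ is *simplicial* if $N(v)$ is a clique. A nonempty clique $K$ is *simplicial* if $N(v)\setminus K$ is a clique for each $v\in K$.

Let $\mathcal A(G)$ be the complex $*$-algebra generated by the vertices of a graph $G$, with the relations $v^*=v$, $v^2=1$, $uv=-vu$ for $u\sim v$, and $uv=vu$ otherwise. It acts in every realization of $G$ by Pauli strings. A *monomial* is a product of generators, multiplied by a power of $\mathbf i=\sqrt{-1}$ that makes it Hermitian. We write $x\propto y$ for equality up to a power of $\mathbf i$. A *rotation* is an element $\exp(\mathbf i\theta\mu)$ with $\theta\in\mathbb R$ and $\mu$ a monomial.

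Our graphs come with a set of pairwise nonadjacent vertices called *ports*. The other vertices are *terms*, and a *Hamiltonian* is a real linear combination of terms. A monomial is *admissible* if it involves only terms and commutes with all ports.

A finite family of monomials in the terms is a *Jordan–Wigner family* if its members can be taken as the edges of a loopless multigraph $\Gamma$, and the ports as distinct vertices of $\Gamma$, so that:

- two members anticommute if and only if they have exactly one common end;
- a member anticommutes with a port if and only if it is incident with that port.

**Definition 2.1.** The graph $G$ is *reducible with $N$ rotations* if there are admissible monomials $\mu_1,\dots,\mu_N$ and a Jordan–Wigner family with the following property. For every Hamiltonian $H$ there is a product $U=\prod_j\exp(\mathbf i\theta_j\mu_j)$ such that $UHU^*$ lies in the real span of the family.

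Reducibility is preserved by disjoint unions and by removal of a port. Monomials of $\mathcal A(G)$ with frustration graph $G'$ define a homomorphism $\mathcal A(G')\to\mathcal A(G)$. So after a rotation we may regard the new summands of $H$ as terms and continue with their graph.

**Lemma 2.2.** *Let $u,v$ be anticommuting monomials. Conjugation by $\exp(\theta uv/2)$ rotates the plane spanned by $u,v$ through the angle $\theta$. If a monomial $w$ anticommutes with exactly one of $u,v$, it is sent to $\cos\theta\,w+\sin\theta\,uvw$. All other monomials are fixed.*

*Proof.* The element $R=uv$ satisfies $R^2=-1$. If $w$ anticommutes with $R$, then $e^{\theta R/2}we^{-\theta R/2}=e^{\theta R}w$. ∎

If $\theta$ is chosen so that $u$ disappears from $H$, we say that $u$ is *absorbed into* $v$. When the terms $u,v$ are twins, the rotation is admissible and creates no new term, as noted in [ECF].

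Let $Q_1,Q_2$ be disjoint nonempty sets of terms whose union $Q$ is a clique. The *cut* $(Q_1,Q_2)$ deletes the edges between $Q_1$ and $Q_2$ and adds ports $r_1,r_2$ with $N(r_i)=Q_i$. If there is a port with neighborhood $Q$, it also deletes one such port.

**Lemma 2.3.** *If $G'$ is obtained from $G$ by a cut and is reducible with $N$ rotations, then so is $G$.*

*Proof.* Let $X,Y,Z$ be the Pauli matrices. Embed $\mathcal A(G)$ in $\mathcal A(G')\otimes M_2(\mathbb C)$ as follows. Send $v\in Q_1$ to $v\otimes X$, $v\in Q_2$ to $v\otimes Z$, the deleted port to $1\otimes Y$, and any other $v$ to $v\otimes1$. An admissible monomial $\mu$ of $G'$ has an even number of factors from each $Q_i$. Hence $\mu\otimes 1$ is an admissible monomial of $G$.

Write $H=H_0\otimes1+H_1\otimes X+H_2\otimes Z$, and let $U$ reduce $H_0+H_1+H_2$ in $G'$. The element $U$ commutes with $r_1$ and $r_2$. Therefore $UH_0U^*$ is a combination of edges of $\Gamma$ incident with neither of them. Likewise, for $i=1,2$, the element $UH_iU^*$ is a combination of edges incident with $r_i$ and not with $r_{3-i}$.

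Tensor these three kinds of edges with $1,X,Z$, discard any edges joining $r_1$ to $r_2$, and identify $r_1$ with $r_2$. The only pairs whose commutation sign changes consist of an edge at $r_1$ and an edge at $r_2$. These are exactly the pairs that gain a common end. The identified vertex serves for the deleted port. ∎

## 3. The structure of claw-free graphs without squares

Call a graph *good* if it has no claws or squares, all its ports are simplicial, and each component contains a port and a term. Call a connected good graph *prime* if no two terms are twins and no cut produces a good graph. In this section we list the prime graphs.

**Lemma 3.1.** *A cut $(Q_1,Q_2)$ of a good graph produces a good graph in each of the following cases.*

1. *No vertex outside $Q$, except the deleted port, has neighbors in both $Q_1$ and $Q_2$.*
2. *$Q=N(r)$ for the deleted port $r$. Moreover, whenever $t\notin Q\cup\{r\}$ is adjacent to $w_1\in Q_1$ and $w_2\in Q_2$, the vertex $t$ is a term and $N(t)\subset N[w_1]\cup N[w_2]$.*

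*Proof.* In both cases claw-freeness shows that the neighbors of $w\in Q$ outside $Q$, other than the deleted port, form a clique. So after the cut $N(w)$ is a union of two cliques, and $w$ is not the center of a claw. All ports are simplicial after the cut, and every new component meets $Q$.

A new square or claw must contain a pair $w_1\in Q_1$, $w_2\in Q_2$. The remaining common neighbors of this pair lie outside $Q$ and form a clique, which excludes a square. In a claw $(t;w_1,w_2,s)$ we would be in case (2), and $s$ would still be adjacent to $w_1$ or $w_2$. ∎

A *$5$-wheel* is an induced cycle $C=c_1\dots c_5$ together with a vertex $z$ adjacent to all $c_i$. We define two graphs with ports.

- $W_1$ is a $5$-wheel with ports $r,r'$, where $N(r)=\{c_3,c_4\}$ and $N(r')=\{c_1,c_2\}$.
- $W_2$ is a $5$-wheel with two further adjacent terms, $y\sim c_1,c_2$ and $y'\sim c_5,c_1$. Its ports $r,r'$ have $N(r)=\{c_3,c_4\}$ and $N(r')=\{y,y'\}$.

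**Lemma 3.2.** *A prime graph containing a $5$-wheel is $W_1$ or $W_2$, possibly with one port removed.*

*Proof.* Since there are no claws or squares, a vertex outside the wheel has $0,2,3$ or $5$ neighbors in $C$, and they are consecutive. With $0$ or $2$ it is not adjacent to $z$, since that would give a claw. With $3$ or $5$ it is adjacent to $z$, since otherwise there is a square. In particular, a vertex with $5$ neighbors is a twin of $z$.

Suppose that $b$ has the neighbors $c_{i-1},c_i,c_{i+1}$ in $C$. Replacing $c_i$ by $b$ gives a second wheel with center $z$. A vertex adjacent to exactly one of $b,c_i$ would have $2$ neighbors in one cycle and $3$ in the other. It would then be both adjacent and nonadjacent to $z$. So $b$ is a twin of $c_i$. None of these twins is simplicial, so primality excludes them.

Let $Y_i$ consist of the vertices outside the wheel whose neighbors in $C$ are $c_i,c_{i+1}$. Let $E$ consist of those with no neighbor in $C$. Claw-freeness at $c_{i+1}$ shows that $Y_i\cup Y_{i+1}$ is a clique. Square-freeness shows that there are no edges between $Y_i$ and $Y_{i+2}$. If $s\in E$ is adjacent to $y\in Y_i$, then claw-freeness at $y$ shows that $s$ is adjacent to all of $Y_{i-1}\cup Y_{i+1}$.

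Consider a maximal run of cyclically consecutive nonempty sets $Y_i$.

Suppose that its length is at least $3$. Then it is the only run. A vertex of $E$ with a neighbor in the run is adjacent to the whole run. It thus has two nonadjacent neighbors there, so each of its neighbors in $E$ also has a neighbor in the run. By connectedness all of $E$ is adjacent to the whole run. Then no vertex is simplicial, which is impossible.

Suppose that the run is $Y_i$ alone. If $Y_i$ contains terms, Lemma 3.1(1) applies to $\{c_i,c_{i+1}\}$ and the set of these terms. Indeed, a port in $Y_i$ is simplicial, so its neighborhood is exactly the union of the two sets. By primality $Y_i$ is a single port.

Suppose that the run is $Y_i,Y_{i+1}$. Each of these sets consists of twin terms, so they are single vertices $y,y'$. These two have the same neighbors in $E$, and those neighbors form a clique. Lemma 3.1(1) shows in the same way that this clique is empty or is a single port with neighborhood $\{y,y'\}$.

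Up to a symmetry of $C$, the set of $i$ with $Y_i\neq\emptyset$ is $\{3\}$, $\{3,1\}$, $\{5,1\}$ or $\{3,5,1\}$. This gives the stated graphs. ∎

A *word* is a finite sequence of positive integers, called letters. Its graph has the occurrences of letters as vertices. An earlier letter $i$ is adjacent to a later letter $j$ if and only if $i\in\{j,j+1\}$. We add a port $r$ adjacent to all letters $1$. This is the encoding of unit interval graphs by part listings [G].

A *strip* is a connected graph of this kind whose largest letter is $k+1\ge 2$, in which the last occurrence $\chi$ of $k+1$ is a second port and all other letters are terms.

Now fix a port $r$ of a prime graph, and let $L_j$ be the set of vertices at distance $j$ from $r$. For $w\in L_j$, $j\geq1$, put $B(w)=N(w)\cap L_{j-1}$ and $F(w)=N(w)\cap L_{j+1}$. By claw-freeness $F(w)$ is a clique, and for adjacent $w,w'\in L_j$ we have

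$$F(w)\not\subset F(w')\ \Longrightarrow\ B(w)\subset B(w').\tag{3.1}$$

**Lemma 3.3.** *In a prime graph without a $5$-wheel, all $L_j$ are cliques.*

*Proof.* Suppose not, and let $j\geq 1$ be minimal such that $L_{j+1}$ is not a clique. Call $u,v\in L_j$ *incomparable* if there are $x\in F(u)\setminus F(v)$ and $y\in F(v)\setminus F(u)$. Such a pair exists, and square-freeness gives $x\not\sim y$ for all such $x,y$.

Put $M=\{w\in L_j\mid F(w)\neq\emptyset\}$. For any incomparable $u,v$,

$$\text{every } w\in M \text{ is incomparable with } u \text{ or with } v.\tag{3.2}$$

Otherwise $F(w)$ contains both $F(u)$ and $F(v)$, or is contained in both. The first case contradicts $x\not\sim y$. In the second, any $z\in F(w)$ gives a claw $(z;w,x,y)$.

By (3.1) and (3.2), all $w\in M$ have the same set $B(w)=B$, and $B\subset B(w')$ for $w'\in L_j\setminus M$. Put $A=B\cup(L_j\setminus M)$. Then $A\cup M$ is a clique, and every edge leaving $M\cup L_{j+1}\cup L_{j+2}\cup\dots$ joins $M$ to $A$. A port in $A$ is simplicial, so its closed neighborhood is $A\cup M$. If $A$ contains terms, Lemma 3.1(1) applies to $M$ and these terms. Hence $A$ is a single port. Since this port is simplicial, $j=1$, $A=\{r\}$ and $M=N(r)$.

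Suppose that $F(u)\cap F(v)=\emptyset$ for all incomparable $u,v$. Choose $u$ with $F(u)$ maximal, and let $Q_1=\{w\in M\mid F(w)\subset F(u)\}$. Then Lemma 3.1(1) applies to $(Q_1,M\setminus Q_1)$, a contradiction.

So there are incomparable $u,v$ and a vertex $z\in F(u)\cap F(v)$. We claim that every $w\in M$ with $F(w)\ne F(u)$ is incomparable with $u$.

Assume that $F(w)\subsetneq F(u)$. By (3.2) there is $x''\in F(w)\setminus F(v)$. Every $z'\in F(u)\cap F(v)$ lies in $F(w)$, since otherwise $w,x'',z',v$ is a square. Take $x'\in F(u)\setminus F(w)$. Then $x'\notin F(v)$, and $(z;w,x',y)$ is a claw. If instead $F(w)\supsetneq F(u)$, the same argument applies with $u$ and $w$ interchanged. The claim follows.

Put $Q_1=\{w\in M\mid F(w)=F(u)\}$ and $Q_2=M\setminus Q_1$. Let $t\in L_2$ be adjacent to $w_1\in Q_1$ and $w_2\in Q_2$. Choose $x_1\in F(w_1)\setminus F(w_2)$ and $x_2\in F(w_2)\setminus F(w_1)$. These are nonadjacent neighbors of $t$, so $t$ is a term.

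The complement of the graph induced on $N(t)$ is bipartite. Indeed, an induced odd cycle of length $3$, $5$, or at least $7$ in it would give a claw, a $5$-wheel, or a square, respectively. This complement contains the path $w_1,x_2,x_1,w_2$, so $w_1$ and $w_2$ lie in different classes. Thus $N(t)\subset N[w_1]\cup N[w_2]$. Now Lemma 3.1(2) contradicts primality. ∎

**Proposition 3.4.** *Every prime graph is $W_1$, $W_2$ or a strip, possibly with one port removed.*

*Proof.* By Lemmas 3.2 and 3.3 we may assume that all $L_j$ are cliques. By square-freeness the sets $F(w)$, $w\in L_j$, are nested, and so are the sets $B(w)$. By (3.1) we can order each $L_j$ so that $F(w)$ increases and $B(w)$ decreases. Then $F(w)$ is an initial segment of $L_{j+1}$.

We build a word by inserting $L_1,L_2,\dots$ in turn, using the letter $j$ for $L_j$. We insert $L_{j+1}$ so that its elements preceding $w\in L_j$ are exactly those of $F(w)$. The graph of this word is the given graph.

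Order the vertices by distance from $r$, breaking ties by position in the word. If $a<b<c$ and $a\sim c$, then $b$ is adjacent to both $a$ and $c$. If a port is neither first nor last, Lemma 3.1(1) therefore applies to its smaller and its larger neighbors. So only the last vertex can be a port other than $r$.

If the last vertex is a port, we have a strip. If it is a term with letter $k$, we obtain a strip by inserting a port with letter $k+1$ immediately before it in the word. ∎

## 4. Reduction to Jordan–Wigner form

### 4.1. Wheels

**Lemma 4.1.** *The graphs $W_1$ and $W_2$ are reducible with $3$ and $6$ rotations, respectively.*

*Proof.* In $W_1$, absorb $c_4$ into $c_3$. This creates the terms $p=c_3c_4c_2$ and $q=c_3c_4c_5$. The anticommutation relations become:

| term | anticommutes with |
|---|---|
| $c_1$ | $r',c_2,c_5,p,q,z$ |
| $c_2$ | $r',c_1,c_3,p,q,z$ |
| $c_3$ | $r,c_2,q,z$ |
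| $c_5$ | $c_1,p,q,z$ |
| $p$ | $r',c_1,c_2,c_5,z$ |
| $q$ | $c_1,c_2,c_3,c_5,z$ |
| $z$ | $c_1,c_2,c_3,c_5,p,q$ |

Only $p$ distinguishes $z$ from $q$. So absorbing $z$ into $q$ creates a single term $s\propto zqp\propto zc_2c_5$. It anticommutes exactly with $r',c_1,c_2,c_5,p,q$. Thus it is a twin of $c_1$, and we absorb it into $c_1$. All three rotations are admissible. The remaining terms form a Jordan–Wigner family:

$$c_3=\{0,1\},\quad q=\{1,2\},\quad c_2=\{1,4\},\quad c_1=\{2,4\},\quad c_5=\{2,3\},\quad p=\{3,4\},$$

with $r=0$ and $r'=4$.

In $W_2$, the monomial $S\propto yy'c_2c_3c_4c_5$ is central. Absorb $y'$ into $y$. The new terms are $yy'c_2\propto Sq$ and $yy'c_5\propto Sp$. Next absorb $c_4$ into $c_3$. The result is a combination of $y$ and the seven terms of the table, with coefficients in $\mathbb R[S]$. The term $y$ now has the relations listed for $r'$.

Perform the last two absorptions above separately for $S=1$ and $S=-1$. Each has the form $\exp((\theta+\theta'S)uv/2)$, which is a product of two admissible rotations. The resulting family consists of the six edges above, the edge $y=\{4,5\}$, and their multiples by $S$ as parallel edges. The ports are $r=0$ and $r'=5$. ∎

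### 4.2. Fans

Let $m\geq 2$ be even. The *fan* of length $m$ has terms $p_1,\dots,p_m$, $a_1,\dots,a_{m-1}$ and ports $r,\chi$. Its edges, whenever the indices are in range, are

$$p_j\sim p_{j+1},\qquad a_j\sim p_{j-1},p_j,p_{j+1},p_{j+2},\qquad a_j\sim a_{j+1},a_{j+2},$$

$$r\sim p_1,a_1,\qquad \chi\sim p_m,a_{m-1}.$$

The $p_j$ together with the $a_j$ of odd index form a Jordan–Wigner family. Its multigraph is a chain of triangles, with $p_j=\{j-1,j\}$, $a_j=\{j-1,j+1\}$, $r=0$ and $\chi=m$.

**Lemma 4.2.** *The fan of length $m$ is reducible to this family with $3\binom m2$ rotations.*

*Proof.* Let $H=\sum b_jp_j+\sum d_ja_j$. The monomials that we use will not depend on $H$, and the angles range over a compact torus. So it suffices to treat the dense set where all $b_j\neq0$.

Define $\gamma_0,\dots,\gamma_m$ and $g_1,\dots,g_{m-1}$ by

$$\gamma_m=\chi,\qquad p_j=\mathbf i\gamma_{j-1}\gamma_j,\qquad a_j=g_j\,\mathbf i\gamma_{j-1}\gamma_{j+1}.$$

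The $\gamma_j$ are pairwise anticommuting monomials. The element $g_j\propto a_jp_jp_{j+1}$ commutes with all $p_t$ and both ports, and hence with all $\gamma_t$. It is a monomial, and $g_i,g_j$ anticommute exactly when $|i-j|=1$. Put

$$a_j(t)=g_j\,\mathbf i\gamma_{t-1}\gamma_{t+1},\qquad \rho_{j,t}(\theta)=\exp(\theta g_j\gamma_t\gamma_{t+1}/2),\qquad 1\le t\le m-1.$$

*Step 1: sweeps.* We perform sweeps numbered $n=m-1,\dots,1$. Before sweep $n$ the terms are $p_1,\dots,p_m$ and $a_j(j+s)$ for $1\le j\le n$, where $s=m-1-n$. The sweep applies $\rho_{j,t}$ with $t=j+s$, for $j=n,n-1,\dots,1$.

At its turn, $\rho_{j,t}$ rotates the plane of $p_t$ and $a_j(t)$. If $t<m-1$, it also rotates the plane of $p_{t+2}$ and $a_j(t+1)$. It fixes all other current terms. For the two nearest ones, $a_{j-1}(t-1)$ and $a_{j+1}(t+2)$, this holds because the sign from the $g$'s cancels the sign from the $\gamma$'s.

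We choose the angle in $(-\pi/2,\pi/2)$ that absorbs $a_j(t)$ into $p_t$. The first rotation of sweep $n$ removes $g_n$ from the Hamiltonian, and each of the others replaces $a_j(t)$ by $a_j(t+1)$. All coefficients of the $p_t$ remain nonzero. The product $U_1$ of all sweeps commutes with $r$, and $H_0=U_1HU_1^*$ is a combination of the $p_t$.

*Step 2: the image of $\chi$.* Let $\theta_n$ be the angle of the first rotation of sweep $n$, and $e_n$ the coefficient of $p_m$ at that moment. Put $\theta_0=0$, $e_0=e_1$, and

$$\beta_n=\frac{\tan\theta_n}{e_{n-1}\cos\theta_{n-1}},\qquad C_n=\cos\theta_n\cdots\cos\theta_{m-1}.\tag{4.1}$$

Define

$$T_j(x)=\sum_I x^{|I|}\prod_{i\in I}\beta_ig_i,$$

where $I$ runs over the subsets of $\{j,\dots,m-1\}$ with no two consecutive elements. Then $T_j=1$ for $j\geq m$, and $T_j=T_{j+1}+x\beta_jT_{j+2}\,g_j$ for $j<m$.

Let $D$ denote the commutator with the current Hamiltonian, divided by $2\mathbf i$. In $T_j(D)$ the coefficients act by left multiplication. We claim that after sweep $n$ the image of $\gamma_m$ is

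$$C_n\Big(T_{n+1}(D)\gamma_m+\tan\theta_n\;T_{n+2}(D)(g_n\gamma_{m-1})\Big).\tag{4.2}$$

The first rotation of sweep $n$ sends $\gamma_m$ to $\cos\theta_n\,\gamma_m+\sin\theta_n\,g_n\gamma_{m-1}$. For $n=m-1$ this gives (4.2).

Let $n<m-1$, and assume (4.2) for $n+1$. The first rotation of sweep $n$ fixes $g_{n+1}\gamma_{m-1}$ and all $g_i$ with $i\ge n+2$, and it intertwines the old $D$ with the new one. Immediately after it, $g_{n+1}$ commutes with the Hamiltonian and $D\gamma_m=e_n\gamma_{m-1}$. Hence the image of $\gamma_m$ becomes

$$C_{n+1}\Big(T_{n+2}(D)(\cos\theta_n\,\gamma_m+\sin\theta_n\,g_n\gamma_{m-1})+\frac{\tan\theta_{n+1}}{e_n}\,T_{n+3}(D)\,g_{n+1}D\gamma_m\Big).$$

By the recursion for $T_{n+1}$ this is (4.2). The other rotations of sweep $n$ fix $\gamma_m$, $g_n\gamma_{m-1}$ and all $g_i$ with $i>n$. So they preserve (4.2), and the claim is proved.

The same computation with $n=0$ gives

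$$U_1\chi U_1^*=C_1\,T_1(D)\gamma_m,\qquad D=\tfrac1{2\mathbf i}\operatorname{ad}H_0.\tag{4.3}$$

*Step 3: auxiliary fermions.* The $g_j$ generate an image of the even Clifford algebra on generators $\eta_0,\dots,\eta_{m-1}$, with $g_j=\mathbf i\eta_{j-1}\eta_j$. Identify the Clifford algebra with the exterior algebra by antisymmetrization. Then

$$T_1(x)=\exp_\wedge(x\omega),\qquad \omega=\mathbf i\sum_j\beta_j\,\eta_{j-1}\wedge\eta_j.$$

This identification is $SO(m)$-equivariant.

Some element of $SO(m)$ takes $\omega$ to a form of the same shape whose coefficients $\beta_j'$ vanish for even $j$. Every element of $SO(m)$ is a product of rotations in a fixed sequence of $\binom m2$ coordinate planes. We therefore obtain a product $V$ of $\binom m2$ rotations by monomials in the $g_j$ such that $VT_1(x)V^*=T_1'(x)$, where $T_1'$ is built from $\beta'$. The element $V$ commutes with $H_0$ and both ports.

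*Step 4: backward sweeps.* Starting from $H_0$, we undo the sweeps $n=1,\dots,m-1$ with new angles in $(-\pi/2,\pi/2)$.

To undo $\rho_{j,t}$ with $t<m-1$, we use the angle that absorbs $a_j(t+1)$ into $p_{t+2}$. To undo $\rho_{n,m-1}$, any angle $\theta_n'$ gives a Hamiltonian of the required shape. At that moment $e'_{n-1}$ and $\theta'_{n-1}$ are already known, so we may set

$$\tan\theta_n'=\beta_n'\,e'_{n-1}\cos\theta'_{n-1}.$$

The coefficients of the $p_t$ again remain nonzero. We arrive at a Hamiltonian $H'$ on the fan and a product of sweeps $U_2$ with $U_2H'U_2^*=H_0$. Formula (4.3) gives $U_2\chi U_2^*=C_1'T_1'(D)\gamma_m$.

For even $n$ we have $\theta_n'=0$, so $a_n(m-1)$ is restored with coefficient zero. All later backward rotations involving $g_n$ then have angle zero. Thus $H'$ contains no $a_n$ of even index.

Put $U=U_2^*VU_1$, so that $UHU^*=H'$. Both $C_1T_1'(D)\gamma_m$ and $C_1'T_1'(D)\gamma_m$ are conjugates of $\chi$, and hence involutions. Since $C_1,C_1'>0$, it follows that $C_1=C_1'$. Therefore $U$ commutes with $\chi$.

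*Step 5: admissibility.* The only nonadmissible monomials that we have used are the $g_np_m$. They commute with $r$ and anticommute with $\chi$. The monomial $\zeta=p_2p_4\cdots p_m$ has the same two properties. It also commutes with all $g_j$ and all $p_t$ with $t\geq2$, and hence with every factor of $U$.

Replace each $g_np_m$ by the admissible monomial $g_np_m\zeta$. The product changes from $U=U_++U_-$ to $U_++\zeta U_-$, where $U_+$ commutes and $U_-$ anticommutes with $\chi$. Since $U_-=0$, it is unchanged. ∎

### 4.3. Strips

Write a strip as $w_1\chi w_2$, where $\chi$ is the letter $k+1$ and all letters of $w_2$ are at most $k$. Two operations, which may involve $\chi$, change the word but not its graph:

- *commutation* interchanges neighboring letters that differ by at least $2$;
- *shift* deletes the last letter $i\ge2$ and places $i+1$ at the front.

Two further operations act on consecutive terms and cost one admissible rotation each:

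$$i,i\ \to\ i,\qquad\qquad i,\,i+1,\,i\ \leftrightarrow\ i+1,\,i,\,i+1.$$

The first absorbs a twin. For the second, in either direction, call the three terms $u,w,v$. Only $w$ distinguishes $u$ from $v$. Absorbing one of $u,v$ into the other creates the single term $uvw$. It anticommutes with $w$, and exactly one of $w$, $uvw$ anticommutes with the survivor. Every other vertex has the same relation to $uvw$ as to $w$. This is the graph of the new word. On squared coefficients the operation is Lusztig's transformation [L].

All four operations take strips to strips. Write $[i{\uparrow}j]$ for $i,i+1,\dots,j$ and $[j{\downarrow}i]$ for its reverse. Both are empty when $j=i-1$. For $i\le\ell<j$, commutations and one rotation give

$$[i{\uparrow}j]\,\ell\leftrightarrow(\ell+1)\,[i{\uparrow}j],\qquad \ell\,[j{\downarrow}i]\leftrightarrow[j{\downarrow}i]\,(\ell+1).\tag{4.4}$$

**Lemma 4.3.** *A segment of $d$ terms with letters at least $i$ can be brought to the form $u\,[i{\uparrow}j]$, with all letters of $u$ greater than $i$, by at most $d$ rotations. The same holds for the form $[j{\downarrow}i]\,u$.*

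*Proof.* Read the segment from left to right, and suppose that $u[i{\uparrow}j]$ is followed by $\ell$. If $\ell<j$, use (4.4). If $\ell=j$, absorb it. If $\ell=j+1$, the block grows. If $\ell>j+1$, commute it past the block. The second assertion is the mirror image of the first. ∎

**Proposition 4.4.** *A strip with $n$ terms is reducible with $O(n^2)$ rotations.*

*Proof.* We first show that $O(n)$ rotations lead to one of the following situations:

- (a) there is exactly one letter $1$;
- (b) there are several letters $1$, and no letter $2$ precedes the first of them;
- (c) the word is $[2{\uparrow}k+1]\,v\,[1{\uparrow}k]\,\chi\,[k{\downarrow}1]$, with the letters of $v$ between $2$ and $k$.

Note that a strip always contains a letter $1$, because it is connected.

Bring $w_2$ to the form $[j{\downarrow}1]u$ and shift $u$ to the front. If $j<k$, commute $[j{\downarrow}1]$ to the left of $\chi$ and apply Lemma 4.3 to all the terms. This gives (a).

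If $j=k$, apply Lemma 4.3 twice to the part on the left of $\chi$. The word becomes

$$u\,[2{\uparrow}l']\,[1{\uparrow}l]\,\chi\,[k{\downarrow}1],$$

with all letters of $u$ at least $3$. There are three cases.

- If $l<k$, move $[1{\uparrow}l]$ past $\chi$ and then past $[k{\downarrow}1]$ by (4.4). This gives (a).
- If $l\ge k$ and $l'\le l$, then (4.4) turns $[2{\uparrow}l'][1{\uparrow}l]$ into $[1{\uparrow}l][1{\uparrow}l'-1]$. This gives (b).
- Otherwise $l=k$ and $l'=k+1$. Moving $u$ past $[2{\uparrow}k+1]$ gives (c).

In case (a), let $x$ be the letter $1$, and shift everything after $x$ to the front. If $\chi$ is now a letter $2$, all terms other than $x$ are twins and merge into at most one term $y$. Then $x=\{0,1\}$, $y=\{1,2\}$ is a Jordan–Wigner family with $r=0$ and $\chi=1$. Otherwise, cut $x$ from the letters $2$ and lower the remaining letters by one. In case (b), cut the first letter $1$ from the other letters $1$.

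Either cut leaves a component with one term, which is already Jordan–Wigner, and a strip with at most $n-1$ terms. We continue with that strip and use Lemma 2.3. All such steps together cost $O(n^2)$ rotations.

In case (c), the last letter $\ell$ of $v$ can be carried to the front of $v$ by three rotations. It passes $[1{\uparrow}k]$ and becomes $\ell-1$. It then commutes with $\chi$, passes $[k{\downarrow}1]$ and becomes $\ell$. After the shift it is $\ell+1$, and after passing $[2{\uparrow}k+1]$ it is $\ell$ again.

We use this to make $v$ strictly decreasing. Suppose that $v=v'd$, where $d$ is strictly decreasing with letters less than $i$, and the letters of $v'$ are at least $i$. Bring $v'$ to the form $[j{\downarrow}i]v''$, commute $v''$ past $d$, and carry it to the front. Now $v$ has the same form with $i+1$ in place of $i$. There are fewer than $n$ stages, each of cost $O(n)$.

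Put $m=2k$. The word $[2{\uparrow}k+1][k{\downarrow}2][1{\uparrow}k]\chi[k{\downarrow}1]$ is the fan of length $m$. Its four blocks are

$$(p_2,p_4,\dots,p_m),\quad(a_{m-2},\dots,a_4,a_2),\quad(p_1,p_3,\dots,p_{m-1}),\quad(a_{m-1},\dots,a_3,a_1).$$

So our strip is a fan with some $a_{2i}$ missing. For each missing $a_{2i}$, make the cut $(\{p_{2i},a_{2i-1}\},\{p_{2i+1},a_{2i+1}\})$. The result is a disjoint union of fans, and Lemmas 4.2 and 2.3 finish the proof. ∎

### 4.4. The general case

**Theorem 4.5.** *Let $G$ be a connected graph on $n$ vertices that has no claw, has no square, and has a simplicial clique. There are monomials $\mu_1,\dots,\mu_N\in\mathcal A(G)$, with $N=O(n^2)$, and a Jordan–Wigner family of at most $2n$ monomials, with the following property. For every $H=\sum_v b_vv$ with real $b_v$, there is a product $U=\prod_j\exp(\mathbf i\theta_j\mu_j)$ such that $UHU^*$ is a real linear combination of members of the family.*

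*Proof.* Attach a port to a simplicial clique. The resulting graph is good. As long as some component is not prime, absorb a twin or make a cut that produces a good graph. Each step decreases the number of edges between terms, and fewer than $n$ rotations are used.

We end with prime components having $n_1,n_2,\dots$ terms, where $\sum n_i\le n$. By Proposition 3.4, Lemma 4.1 and Proposition 4.4, the $i$-th component is reducible with $O(n_i^2)$ rotations. The family constructed for it has at most $2n_i$ members. Lemma 2.3 undoes the cuts. ∎

**Example 4.6.** Fendley's chain has terms $h_1,\dots,h_M$, with $h_i\sim h_j$ for $0<|i-j|\le2$. Add a term $h_0$ adjacent only to $h_1$ and $h_M$. For large $M$ this graph has exponentially many even holes and no square, and $\{h_0,h_1\}$ is a simplicial clique. So the theorem applies. It does not apply to the long periodic Fendley chain, which has no simplicial clique.

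**Remark 4.7.** Lemma 2.3 makes no assumption on squares, so the conclusion of Theorem 4.5 holds for every graph that can be cut into strips. For instance, one may replace each edge of any finite lattice by a Fendley chain, and join the end pairs that meet at a lattice site into a clique.

## 5. Complexity of simplicial claw-free Hamiltonians

From now on the terms are Pauli strings and the coefficients are rational. We assume that a simplicial clique is given with the graph.

**Lemma 5.1.** *In Theorem 4.5, the circuit $U$ and the Jordan–Wigner Hamiltonian $H'$ can be computed, with $\|UHU^*-H'\|\le\delta$, in time polynomial in the input size and $\log(1/\delta)$.*

*Proof.* The proofs in Sections 3 and 4.3 find the cuts and words in polynomial time. An absorption with a rounded angle leaves a small coefficient, which we discard. Conjugation is an isometry, so these errors only add up.

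It remains to bound the denominators in Lemma 4.2. Perturb and scale the Hamiltonian so that $\sum b_j^2+\sum d_j^2\le1$ and all $|b_j|\ge\delta_0$, where $\delta_0\le 1/2$ and $\log(1/\delta_0)$ is polynomially bounded. The sweeps preserve the sum of squares. The product $\prod_j|b_j|$ is unchanged by $\rho_{j,t}$ for $t<m-1$, and it is divided by $\cos\theta_n$ by the first rotation of sweep $n$.

This product never exceeds $1$. Hence $C_1\ge\delta_0^m$, and all $|b_j|\ge\delta_0^m$ throughout the forward sweeps. Since $C_1'=C_1$, the same bounds hold for the backward sweeps.

Each of the $O(m^2)$ sweep steps therefore magnifies rounding errors by at most $\delta_0^{-O(m)}$, and the coefficients of $T_1$ are at most $\delta_0^{-O(m^2)}$. The form $\omega$ needs to be brought to normal form only up to a residual of the order of the working precision. So polynomially many bits suffice. ∎

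The *ground energy problem* takes a Pauli Hamiltonian with polynomially bounded coefficients, a number $a$, and an inverse polynomial $\Delta>0$. It asks whether the least eigenvalue is at most $a$ or at least $a+\Delta$.

**Corollary 5.2.** *Consider Pauli Hamiltonians whose graphs satisfy the assumptions of Theorem 4.5.*

1. *Their ground energy problem is in NP.*
2. *The evolution $e^{-\mathbf itH}$ is implemented with error $\delta$ by a uniformly generated circuit, with ancillas, of size polynomial in the input size, $\log(2+|t|)$ and $\log(1/\delta)$.*

*Proof.* By Lemma 5.1 we may assume that $H$ is a combination of a Jordan–Wigner family. We use the standard description of such Hamiltonians [CF]. Choose a spanning forest of $\Gamma$. Products along its paths give Majorana bilinears $\mathbf i\gamma_a\gamma_b$. The edge $e=\{a,b\}$ equals $J_e\,\mathbf i\gamma_a\gamma_b$, where $J_e$ is a sign or is proportional to the product around a cycle. Each $J_e$ commutes with the whole family.

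Fix joint eigenvalues $\sigma$ of the $J_e$. Then $H$ is a quadratic form with an explicit real antisymmetric matrix. A product $V_\sigma$ of $O(n^2)$ rotations by bilinears brings it to the form $\sum_k\varepsilon_k(\sigma)P_k$, where the $P_k$ are fixed commuting bilinears. The angles and the $\varepsilon_k(\sigma)$ are computable to exponentially small residual in polynomial time.

The eigenvalues of $H$ are the numbers $\sum_k\varepsilon_k(\sigma)s_k$, where $(\sigma,s)$ is a joint eigenvalue of the commuting Pauli strings $J_e,P_k$. Linear algebra over $\mathbb F_2$ decides whether a given $(\sigma,s)$ occurs. This gives a witness for (1).

For (2), copy $\sigma$ coherently to ancillas and compute the angles and energies reversibly. Apply $V_\sigma^*\prod_k e^{-\mathbf it\varepsilon_k(\sigma)P_k}\,V_\sigma$ and uncompute. It suffices to approximate the Hamiltonian within $O(\delta/(1+|t|))$. ∎

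**Theorem 5.3.** *The ground energy problem is QMA-complete for Pauli Hamiltonians whose frustration graph is connected and is a union of two cliques. Such graphs are claw-free and have a simplicial clique.*

*Proof.* The last assertion is clear, and membership in QMA follows as usual by measuring a random term.

By [CM], the problem is QMA-hard for Hamiltonians $K=\sum_{u<v}c_{uv}(X_uX_v+Y_uY_v)$ with polynomially bounded real weights. Write $K=\sum_{j=1}^Lc_jP_j$. Split the indices into two nonempty sets $I,I'$ so that the strings within each set commute. Put $C=\sum_j|c_j|$ and $\epsilon=\Delta/(2C^2)$.

On additional qubits choose pairwise anticommuting Pauli strings $\gamma_0,\dots,\gamma_L$, and define

$$H=\sum_{j=1}^L\gamma_j\otimes(1-\epsilon c_jP_j).$$

The terms $\gamma_j\otimes P_j$ with $j\in I$ and $\gamma_j\otimes1$ with $j\in I'$ form a clique. So do the remaining terms. The graph is connected because all $\gamma_j\otimes 1$ anticommute.

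We have

$$H^2=L-2\epsilon\,(1\otimes K)+\epsilon^2\Big(\sum_jc_j^2+\sum_{i<j}c_ic_j\,\gamma_i\gamma_j\otimes[P_i,P_j]\Big).$$

The last summand has norm at most $\epsilon^2C^2=\epsilon\Delta/2$. The spectrum of $H$ is symmetric, since $\gamma_0\otimes1$ anticommutes with $H$. Hence

$$\big|\lambda_{\min}(H)^2-L+2\epsilon\lambda_{\min}(K)\big|\le\epsilon\Delta/2 .$$

The two promised cases for $K$ give ranges of $\lambda_{\min}(H)^2$ separated by at least $\epsilon\Delta$. Since $\|H\|\le L+\epsilon C$, the ranges of $\lambda_{\min}(H)$ are separated by an inverse polynomial. ∎

**Corollary 5.4.** *Suppose that every Pauli Hamiltonian with a connected claw-free graph having a simplicial clique is conjugate, by a circuit of polynomial size, to a Jordan–Wigner Hamiltonian with polynomially many terms. Then* QMA $=$ QCMA.

*Proof.* By the proof of Corollary 5.2, some ground state has the form $U^*V_\sigma^*\psi$, where $\psi$ is a stabilizer state. A description of this circuit, with rounded angles, is a classical witness for the problem of Theorem 5.3. ∎

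## References

[CEM] A. Chapman, S. J. Elman, R. L. Mann, *A unified graph-theoretic framework for free-fermion solvability*, arXiv:2305.15625.

[CF] A. Chapman, S. T. Flammia, *Characterization of solvable spin models via graph invariants*, Quantum 4 (2020), 278.

[CM] T. Cubitt, A. Montanaro, *Complexity classification of local Hamiltonian problems*, SIAM J. Comput. 45 (2016), 268–316.

[CS] M. Chudnovsky, P. Seymour, *The structure of claw-free graphs*, Surveys in Combinatorics 2005, London Math. Soc. Lecture Note Ser. 327, 153–171.

[CSSS] M. Chudnovsky, A. Scott, P. Seymour, S. Spirkl, *A note on simplicial cliques*, Discrete Math. 344 (2021), 112470.

[ECF] S. J. Elman, A. Chapman, S. T. Flammia, *Free fermions behind the disguise*, Comm. Math. Phys. 388 (2021), 969–1003.

[F] P. Fendley, *Free fermions in disguise*, J. Phys. A 52 (2019), 335002.

[G] M. Guay-Paquet, *A modular relation for the chromatic symmetric functions of (3+1)-free posets*, arXiv:1306.2400.

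[L] G. Lusztig, *Total positivity in reductive groups*, Lie Theory and Geometry, Progr. Math. 123 (1994), 531–568.

[P] B. Pozsgay, *On the quantum complexity of free fermions in disguise*, arXiv:2612.37507.

[VCL] F. Verstraete, J. I. Cirac, J. I. Latorre, *Quantum circuits for strongly correlated quantum systems*, Phys. Rev. A 79 (2009), 032316.

[VP] E. Vernier, L. Piroli, *The Hilbert-space structure of free fermions in disguise*, preprint, 2025.

*Keywords:* free fermions in disguise, frustration graph, claw-free graph, Clifford algebra, quantum circuit
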